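\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{HM}{Hilbert--Mumford criterion}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Ext}[1]{{\textstyle\bigwedge^{#1}}}

\title{\textbf{An elementary classification of stable linear systems of skew-symmetric forms of generic rank $\le 4$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $W$ be a complex vector space of dimension 6. Comaschi showed that the $SL(W)$-stable linear systems of degenerate skew-symmetric forms on $W$ fall into four orbits. Her proof, like the later one by B\"ohning and von Bothmer, depends on the Manivel--Mezzetti classification of linear systems of constant rank 4. We give a short proof that needs no such classification. Apart from the Hilbert--Mumford criterion, it uses only elementary algebra.
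\end{abstract}

\section{Introduction}

Let $W$ be a complex vector space of dimension 6. A subspace $A\subset\Ext2W^*$ of dimension $n+1$ defines an $n$-dimensional linear system $\PP(A)$ of skew-symmetric forms. The system has generic rank $\le4$ when it lies in the Pfaffian cubic $\Pf\subset\PP(\Ext2W^*)$, and its members of rank 2 are the points where it meets the Grassmannian $\Gr(2,W^*)$. This paper concerns the systems $\PP(A)\subset\Pf$ that are stable for the action of $SL(W)$, in the sense of geometric invariant theory (GIT).

Spaces of matrices of bounded rank have a long history, for which see Flanders \cite{Fl} and Eisenbud--Harris \cite{EH}. In the present setting, Manivel and Mezzetti \cite{MM} classified the systems of constant rank 4. They found two orbits of lines, four orbits of planes, and nothing of higher dimension. One of their planes, said to be \emph{of general type}, is given in a basis $e_1,\dots,e_6$ of $W^*$ by
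\[
\pi_g=\langle e_1\wedge e_4+e_2\wedge e_5,\ e_1\wedge e_6+e_3\wedge e_5,\ e_2\wedge e_6-e_3\wedge e_4\rangle .
\]
Building on this work, Comaschi \cite{Co} classified the stable systems. We collect her main results in two statements.

\begin{thm}[Comaschi]\label{main}
A linear space $\PP(A)\subset\Pf$ is stable if and only if $A$ is $SL(W)$-equivalent to one of
\begin{align*}
A_3&=\pi_g+\langle (e_1-e_5)\wedge(e_2+e_4)\rangle,\\
A_4&=A_3+\langle (e_1-e_5)\wedge(e_3+e_6)\rangle,\\
A_5&=A_4+\langle (e_2+e_4)\wedge(e_3+e_6)\rangle,\\
A_4'&=\pi_g+\langle e_1\wedge e_2,\ e_4\wedge e_5\rangle .
\end{align*}
The index is the projective dimension. These systems meet $\Gr(2,W^*)$, respectively, in two distinct points, two disjoint lines, two disjoint planes, and a smooth conic which is a plane section of a $\Gr(2,4)$.
\end{thm}

\begin{thm}[Comaschi]\label{planes}
If $\PP(A)\subset\Pf$ is stable of dimension $n$, then:
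\begin{itemize}
\item $3\le n\le5$;
\item a general plane in $\PP(A)$ is disjoint from $\Gr(2,W^*)$;
\item every plane in $\PP(A)$ disjoint from $\Gr(2,W^*)$ is $SL(W)$-equivalent to $\PP(\pi_g)$.
\end{itemize}
\end{thm}

The proof in \cite{Co} examines the Gauss images of the four planes of \cite{MM}, attaches a threefold scroll to $\pi_g$, and then treats each dimension separately. The work closest to ours is that of B\"ohning and von Bothmer \cite{BB}, who describe all linear subspaces of $\Pf$ and recover the stable normal forms. Their argument is direct when $A$ contains a form of rank 2. When it does not, they too invoke \cite{MM}, where the exclusion of 3-dimensional systems rests in turn on the classification of double Veronese embeddings in Grassmannians of lines \cite{SU}.

Our contribution is to replace all of this input by a half-page argument, Proposition \ref{key}. It shows that if $\PP(A)\subset\Pf$ and the forms in $A$ have no common isotropic 3-space, then for some $u\ne0$ the linear forms $\omega(u,\cdot)$, $\omega\in A$, span a space of dimension at most 2. In constant rank 4, such a vector is found in the kernel of any given member of the system, by solving at worst a quadratic equation. From there one computation suffices, Lemma \ref{normal}. That computation and the rank 2 case of Proposition \ref{key} are due to B\"ohning and von Bothmer \cite[Propositions 2.4 and 2.1]{BB}, and we prove both in full. A suitable choice of $u$ also removes the need for their further case analysis \cite[Proposition 3.5]{BB}.

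The paper is organized as follows. Section 2 introduces two model systems, and Section 3 derives the stability criterion. In Section 4 we show that a stable system is contained in the first model or equal to the second. Theorems \ref{main} and \ref{planes} are deduced in Section 5. No result of \cite{BB}, \cite{Co} or \cite{MM} is assumed.

\section{Preliminaries}

\subsection{Basics on skew-symmetric forms}

We write $\omega^k$ for exterior powers, and use three standard facts.

\begin{itemize}
\item[(F1)] A 2-form $\omega$ has rank $\le4$ if and only if $\omega^3=0$, and rank $\le2$ if and only if $\omega^2=0$. If $\omega\wedge v=0$ for a linear form $v\neq0$, then $\omega$ is divisible by $v$, so it has rank $\le2$.

\item[(F2)] A linear space of forms of rank $\le2$ on a 4-dimensional space $N$ has a common isotropic hyperplane or a common nonzero kernel vector. Indeed, any two of the forms have zero product, so the corresponding lines in $\PP(N^*)$ meet pairwise. Hence they all pass through one point or all lie in one plane.

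\item[(F3)] If $\dim C=3$, every basis of $\Ext2C$ equals $(c_2\wedge c_3,\ c_3\wedge c_1,\ c_1\wedge c_2)$ for some basis $c_1,c_2,c_3$ of $C$. Indeed, a change of basis $M$ acts on this triple by $\det(M)M^{-T}$, and every invertible complex $3\times3$ matrix has this form.
\end{itemize}

\subsection{Two linear systems of generic rank 4}\label{models}

Given a basis $c_1,c_2,c_3,d_1,d_2,d_3$ of $W^*$, put $C=\langle c_1,c_2,c_3\rangle$, $D=\langle d_1,d_2,d_3\rangle$ and
\[
\gamma_i=c_j\wedge c_k,\qquad \delta_i=d_j\wedge d_k,\qquad \mu=c_1\wedge d_2-c_2\wedge d_1,
\]
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. A form with no term in $c_3\wedge D$ can be written uniquely as
\begin{equation}\label{shape}
\omega=\gamma+c_1\wedge p_1+c_2\wedge p_2+\delta,\qquad
\gamma=\sum x_i\gamma_i,\quad \delta=\sum y_i\delta_i,\quad p_1,p_2\in D.
\end{equation}
Expanding, we find
\begin{equation}\label{cube}
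\omega^3=6\,c_1\wedge c_2\wedge c_3\wedge(x_1p_1+x_2p_2)\wedge\delta .
\end{equation}
Our two models are
\[
\Sigma=\Ext2C\oplus\Ext2D,\qquad
\Gamma=\langle\gamma_1-\delta_1,\ \gamma_2-\delta_2\rangle\oplus P,
\quad\text{where } P=\langle\gamma_3,\delta_3,\mu\rangle .
\]

In $\Sigma$ we have $(\gamma+\delta)^3=0$ and $(\gamma+\delta)^2=2\gamma\wedge\delta$. So $\PP(\Sigma)$ lies in $\Pf$ and meets $\Gr(2,W^*)$ in the disjoint planes $\PP(\Ext2C)$ and $\PP(\Ext2D)$.

An element
\begin{equation}\label{gamma}
\omega=a_1(\gamma_1-\delta_1)+a_2(\gamma_2-\delta_2)+r\gamma_3+s\delta_3+t\mu
\end{equation}
of $\Gamma$ has the shape \eqref{shape}, with $x=(a_1,a_2,r)$, $y=(-a_1,-a_2,s)$, $p_1=td_2$ and $p_2=-td_1$. Thus $\PP(\Gamma)\subset\Pf$ by \eqref{cube}. For $i=1,2$ the coefficient of $\gamma_i\wedge\delta_i$ in $\omega^2$ is $-2a_i^2$, and when $a_1=a_2=0$ we have $\omega^2=2(rs-t^2)\gamma_3\wedge\delta_3$. So $\PP(\Gamma)$ meets $\Gr(2,W^*)$ in the smooth conic $rs=t^2$ of $\PP(P)$, a plane section of $\Gr(2,\langle c_1,c_2,d_1,d_2\rangle)$.

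To compare with Theorem \ref{main}, take the basis
\begin{equation}\label{basis}
\begin{aligned}
(c_1,c_2,c_3)&=(e_1-e_5,\ e_2+e_4,\ e_3+e_6),\\
(d_1,d_2,d_3)&=(e_1+e_5,\ e_2-e_4,\ e_3-e_6).
\end{aligned}
\end{equation}
The three generators of $\pi_g$ become $\frac12(\gamma_3-\delta_3)$, $-\frac12(\gamma_2-\delta_2)$ and $\frac12(\gamma_1-\delta_1)$, while
\[
e_1\wedge e_2=\tfrac14(\gamma_3+\delta_3+\mu),\qquad e_4\wedge e_5=\tfrac14(\gamma_3+\delta_3-\mu).
\]
Therefore
\begin{equation}\label{list}
\begin{gathered}
\pi_g=\langle\gamma_1-\delta_1,\ \gamma_2-\delta_2,\ \gamma_3-\delta_3\rangle,\\
A_3=\pi_g+\langle\gamma_3\rangle,\qquad A_4=\pi_g+\langle\gamma_2,\gamma_3\rangle,\qquad A_5=\Sigma,\qquad A_4'=\Gamma .
\end{gathered}
\end{equation}

\subsection*{Notation}
\begin{itemize}
\item $A$ is a nonzero subspace of $\Ext2W^*$.
\item For $u\in W$ we set $Au=\{\omega(u,\cdot)\mid\omega\in A\}$. This is a subspace of $u^\perp\subset W^*$.
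\item A subspace $U\subset W$ is \emph{isotropic} for $A$ if $\omega|_U=0$ for every $\omega\in A$.
\item Two subspaces of $\Ext2W^*$ are \emph{equivalent} if they lie in the same $GL(W)$-orbit. Scalars preserve every subspace, so this is the same as $SL(W)$-equivalence.
\end{itemize}

\section{GIT stability}

\begin{defn}
Let $\phi\in A^*\otimes\Ext2W^*$ be the inclusion of $A$, and let $SL(W)$ act on the second factor. The system $\PP(A)$ is \emph{stable} if $\phi$ has closed orbit and finite stabilizer.
\end{defn}

We use the following form of \cite[Theorem 2.1]{GIT}.

\begin{HM}
A nonzero vector $\phi$ in a finite-dimensional algebraic representation of $SL(W)$ has closed orbit and finite stabilizer if and only if there is no nontrivial one-parameter subgroup $\lambda$ such that $\lambda(t)\cdot\phi$ has a limit as $t\to\infty$.
\end{HM}

It yields the next statement, which is equivalent to Comaschi's criterion for stability \cite[Theorem 3.1]{Co}.

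\begin{prop}\label{criterion}
$\PP(A)$ is stable if and only if both of the following hold:
\begin{itemize}
\item[\textup{(S1)}] $\dim Au\ge2$ for every nonzero $u\in W$;
\item[\textup{(S2)}] $A$ has no isotropic subspace of dimension 3.
\end{itemize}
\end{prop}

\begin{proof}
In a suitable basis $u_1,\dots,u_6$ of $W$, a nontrivial one-parameter subgroup multiplies $\omega(u_i,u_j)$ by $t^{\lambda_i+\lambda_j}$, where $\lambda_1\ge\dots\ge\lambda_6$ are integers with sum zero, not all zero. The limit exists if and only if
\begin{equation}\label{limit}
\omega(u_i,u_j)=0\quad\text{for all }\omega\in A\text{ whenever }\lambda_i+\lambda_j>0 .
\end{equation}
If (S1) fails at $u$, take $u_1=u$, take $u_2,\dots,u_5$ in $(Au)^\perp$, and use the weights $(1,0,0,0,0,-1)$. If (S2) fails, take $\langle u_1,u_2,u_3\rangle$ isotropic and use $(1,1,1,-1,-1,-1)$. In both cases \eqref{limit} holds.

Conversely, assume \eqref{limit}. If $\lambda_1+\lambda_5>0$, then $\dim Au_1\le1$. If $\lambda_2+\lambda_3>0$, then $\langle u_1,u_2,u_3\rangle$ is isotropic. Otherwise $\lambda_1+\lambda_5$, $\lambda_2+\lambda_3$ and $\lambda_4+\lambda_6$ are all $\le0$, and since their sum is zero they all vanish. The ordering then forces $\lambda_2=\dots=\lambda_6=0$, hence $\lambda_1=0$, a contradiction.
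\end{proof}

\section{Reduction to the two models}

In this section we prove:

\begin{thm}\label{reduction}
If $\PP(A)\subset\Pf$ is stable, then $A\subset\Sigma$ or $A=\Gamma$ for a suitable basis of $W^*$.
\end{thm}

We first find a vector for which (S1) is an equality, and then normalize $A$ with respect to it.

\subsection{A vector $u$ with $\dim Au\le2$}

\begin{prop}\label{key}
Let $\PP(A)\subset\Pf$ satisfy \textup{(S2)}. Then $\dim Au\le2$ for some $u\ne0$. If $A$ contains a form $c_1\wedge c_2$ of rank 2, then $u$ can be chosen so that $Au\subset\langle c_1,c_2\rangle$.
\end{prop}

\begin{proof}
Suppose first that $\theta=c_1\wedge c_2\in A$ has rank 2, and let $N=\ker\theta$. For $\omega\in A$ we have $0=(\omega+\theta)^3=3\,\theta\wedge\omega^2$, so $\omega|_N$ has rank $\le2$. By (F2) and (S2), these restrictions have a common kernel vector $u\ne0$. Thus $Au\subset N^\perp=\langle c_1,c_2\rangle$.

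Suppose now that every nonzero element of $A$ has rank 4, and fix one such element $\omega_0$. Choose dual bases $u_1,\dots,u_6$ of $W$ and $v_1,\dots,v_6$ of $W^*$ with $\omega_0=v_1\wedge v_2+v_3\wedge v_4$, and put $V=\langle v_1,\dots,v_4\rangle$. As is usual for spaces of bounded rank (compare \cite{Fl}), we expand around $\omega_0$. For $\omega\in A$, the coefficient of $t$ in $(\omega_0+t\omega)^3=0$ gives $\omega_0^2\wedge\omega=0$, so $\omega$ has no term in $v_5\wedge v_6$. Hence
\[
\omega=\alpha(\omega)+v_5\wedge f(\omega)+v_6\wedge g(\omega)
\]
for linear maps $\alpha\colon A\to\Ext2V$ and $f,g\colon A\to V$. The equations $\omega^3=0$ and $(\omega+\omega_0)^3=0$ give
\begin{equation}\label{two}
\alpha(\omega)\wedge f(\omega)\wedge g(\omega)=0,\qquad \omega_0\wedge f(\omega)\wedge g(\omega)=0 .
\end{equation}
Since $f(\omega)=\omega(u_5,\cdot)$ and $g(\omega)=\omega(u_6,\cdot)$, it is enough to find a nontrivial linear combination of $f$ and $g$ of rank $\le2$.

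\begin{itemize}
\item \emph{Assume $\ker f\not\subset\ker g$.} Take $\eta\in A$ with $f(\eta)=0$ and $v=g(\eta)\ne0$, so that $\eta=\alpha(\eta)+v_6\wedge v$. Substitute $\eta+t\omega$ in \eqref{two} and take the coefficients of $t$:
\[
\alpha(\eta)\wedge v\wedge f(\omega)=0,\qquad \omega_0\wedge v\wedge f(\omega)=0\qquad\text{for all }\omega\in A.
\]
The elements $\alpha(\eta)\wedge v=\eta\wedge v$ and $\omega_0\wedge v$ of $\Ext3V$ are linearly independent. Otherwise, by (F1), a nontrivial combination of the independent forms $\eta$ and $\omega_0$ would have rank 2. So $f(A)$ satisfies two independent linear equations in $V$, and $f$ has rank $\le2$.

\item \emph{Assume $\ker f\subset\ker g$.} Then $g=Tf$ for a linear map $T\colon F\to V$, where $F=f(A)$. The formula $\sigma(p,q)=\omega_0\wedge p\wedge q\in\Ext4V\simeq\CC$ defines a symplectic form on $V$. By \eqref{two}, $\sigma(Tp,p)=0$ for all $p\in F$. Therefore the pairing $\beta(p,q)=\sigma(Tp,q)$ on $F\times V$ extends to a skew-symmetric form $\beta$ on $V$: choose a complement $F'$ of $F$, define $\beta$ on $F'\times F$ by skew-symmetry, and let it vanish on $F'\times F'$.

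Since $\sigma$ is nondegenerate, $\beta-\rho\sigma$ is degenerate for some $\rho\in\CC$. Its rank is even, hence at most 2. Now
\[
\sigma(Tp-\rho p,\cdot)=(\beta-\rho\sigma)(p,\cdot)\qquad\text{for all }p\in F,
\]
so $g-\rho f$ has rank $\le2$.\qedhere
\end{itemize}
\end{proof}

\begin{rmk}
Proposition \ref{key} shows that the hypothesis of a rank 2 point in \cite[Proposition 2.1]{BB} can be dropped. Thus the description of all linear subspaces of $\Pf$ in \cite[Theorem 2.5]{BB} also becomes independent of \cite{MM}.
\end{rmk}

\subsection{The normal form}

The next lemma is the main computation of \cite[Proposition 2.4]{BB}, arranged so that its two cases end with the same change of basis.

\begin{lem}\label{normal}
Let $\PP(A)\subset\Pf$ consist of forms of the shape \eqref{shape}, and regard $x_i,y_i,p_i$ as linear functions on $A$. Assume that $x_1,x_2$ are linearly independent, and that $y_1,y_2,y_3$ are linearly independent. Then, after a change of basis fixing $c_1$ and $c_2$, either $A\subset\Sigma$ or $A+\langle\gamma_3\rangle=\Gamma$.
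\end{lem}

\begin{proof}
Identify $\Ext3D$ with $\CC$ so that $d_i\wedge\delta=y_i$. By \eqref{cube}, the polynomial $x_1(p_1\wedge\delta)+x_2(p_2\wedge\delta)$ vanishes on $A$. Since $x_1$ and $x_2$ are coprime, there is a linear form $z$ on $A$ with
\begin{equation}\label{z}
p_1\wedge\delta=-zx_2,\qquad p_2\wedge\delta=zx_1 .
\end{equation}
\begin{itemize}
\item[(a)] Suppose $z\in\langle y_1,y_2,y_3\rangle$, that is, $z=d\wedge\delta$ for a fixed $d\in D$. Replacing $c_3$ by $c_3+d$ turns $p_1,p_2$ into $p_1+x_2d,\ p_2-x_1d$. So we may assume $z=0$.

\item[(b)] Otherwise $z$ is not identically zero on the subspace $y_1=y_2=y_3=0$ of $A$. By \eqref{z}, $x_1$ and $x_2$ vanish on that subspace, so they belong to $\langle y_1,y_2,y_3\rangle$. By (F3) we may change the basis of $D$, which only rescales $z$, so that $y_1=-x_1$ and $y_2=-x_2$.
\end{itemize}
In both cases $q_1=p_1-zd_2$ and $q_2=p_2+zd_1$ satisfy
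\[
\omega=\gamma+z\mu+c_1\wedge q_1+c_2\wedge q_2+\delta,\qquad q_1\wedge\delta=q_2\wedge\delta=0 .
\]
Write $q_i=\sum_jq_{ij}d_j$, so that $\sum_jq_{ij}y_j=0$. Complete the $y_j$ to coordinates on $A$ and compare coefficients. We find that, for each $i$, the vector $(q_{ij})_j$ is obtained from $(y_j)_j$ by a constant skew-symmetric $3\times3$ matrix. Equivalently, $q_i=\delta(w_i,\cdot)$ for a fixed $w_i\in D^*$.

Now set $d_j'=d_j+w_1(d_j)c_1+w_2(d_j)c_2$, and define $\delta_j'$ and $\mu'$ accordingly. Modulo $\gamma_3=c_1\wedge c_2$ we have $\mu'\equiv\mu$ and $\sum y_j\delta_j'\equiv\delta+c_1\wedge q_1+c_2\wedge q_2$. Hence
\[
\omega\equiv x_1\gamma_1+x_2\gamma_2+z\mu'+\sum y_j\delta_j'\pmod{\gamma_3}.
\]
In case (a) this says that $A\subset\Sigma$ in the new basis. In case (b) the forms $x_1,x_2,y_3,z$ are independent, and it says that $A+\langle\gamma_3\rangle=\Gamma$.
\end{proof}

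\subsection{Proof of Theorem \ref{reduction}}

\begin{proof}
By Propositions \ref{criterion} and \ref{key}, there is a vector $u$ such that $Au=\langle c_1,c_2\rangle$ has dimension 2. If $A$ contains a form of rank 2, we choose $u$ so that moreover $c_1\wedge c_2\in A$.

Complete $c_1,c_2$ to a basis $c_1,c_2,d_1,d_2,d_3$ of $u^\perp$, and take $c_3$ with $c_3(u)=1$. Then every $\omega\in A$ has the shape \eqref{shape}, and $\omega(u,\cdot)=x_2c_1-x_1c_2$. So $x_1,x_2$ are independent. If $y_1,y_2,y_3$ were dependent, we could arrange $y_3=0$ by (F3), and the subspace $\{c_1=c_2=d_3=0\}$ would be isotropic, contrary to (S2).

By Lemma \ref{normal}, we may assume $A\subset\Sigma$ or $A+\langle\gamma_3\rangle=\Gamma$. In the second case $\PP(A)$ has codimension $\le1$ in $\PP(\Gamma)$, so it meets the conic of rank 2 forms. By our choice of $u$ we then have $\gamma_3\in A$, and $A=\Gamma$.
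\end{proof}

\section{Stable linear systems of dimension 3, 4 and 5}

\subsection{The four orbits}

It remains to sort out the subspaces of $\Sigma$.

\begin{lem}\label{split}
Let $A\subset\Sigma$ project onto both $\Ext2C$ and $\Ext2D$. Then $A$ is equivalent to $\pi_g$, $A_3$, $A_4$ or $A_5$, according as $\dim A=3$, $4$, $5$ or $6$.
\end{lem}

\begin{proof}
The subspaces $A\cap\Ext2C$ and $A\cap\Ext2D$ both have codimension 3 in $A$, so they have a common complement $B$. It projects isomorphically onto both summands of $\Sigma$. Choose a basis $\gamma_1,\gamma_2,\gamma_3$ of $\Ext2C$ whose last $\dim A-3$ elements span $A\cap\Ext2C$, and define a basis $\delta_1,\delta_2,\delta_3$ of $\Ext2D$ by $\gamma_i-\delta_i\in B$. By (F3) these come from bases of $C$ and $D$. The claim now follows from \eqref{list}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\PP(A)\subset\Pf$ be stable. By Theorem \ref{reduction}, either $A$ is equivalent to $\Gamma=A_4'$, or we may assume $A\subset\Sigma$. In the latter case $A$ projects onto $\Ext2D$, since otherwise $\{c_1=c_2=d_3=0\}$ would be isotropic for a suitable basis of $D$. By symmetry $A$ also projects onto $\Ext2C$, so Lemma \ref{split} applies. The space $\pi_g$ is excluded, because $\{e_4=e_5=e_6=0\}$ is isotropic for it.

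Conversely, all four spaces contain
\[
A_3=\langle\gamma_1-\delta_1,\ \gamma_2-\delta_2,\ \gamma_3,\ \delta_3\rangle ,
\]
so it is enough to check (S1) and (S2) for $A_3$. Let $u\ne0$. By symmetry we may assume $C\not\subset u^\perp$. Then the projection of $A_3u$ to $C$ along $D$ is $(\Ext2C)u=C\cap u^\perp$, which has dimension 2. This proves (S1).

Suppose that $U$ is isotropic of dimension 3, and let $\bar C,\bar D$ be the images of $C,D$ in $U^*$, so that $\bar C+\bar D=U^*$. Since $\gamma_3|_U=\delta_3|_U=0$, both images have dimension $\le2$, and so one of them has dimension exactly 2. Since $\gamma_i|_U=\delta_i|_U$ for all $i$, we have $\Ext2\bar C=\Ext2\bar D$. Hence $\bar C=\bar D\neq U^*$, a contradiction. This proves (S2).

Finally, each of $A_3,A_4,A_5$ meets both $\Ext2C$ and $\Ext2D$ in dimension $1,2,3$ respectively. The intersections with $\Gr(2,W^*)$ are therefore as stated, by Section \ref{models}.
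\end{proof}

\subsection{Planes of general type}

\begin{proof}[Proof of Theorem \ref{planes}]
By Theorem \ref{main} we have $3\le n\le5$, and $\PP(A)\cap\Gr(2,W^*)$ has codimension 3 in $\PP(A)$. This gives the first two assertions. For the third, we may assume that $A$ is one of the four spaces of Theorem \ref{main}, written in the basis \eqref{basis}. Let $\PP(B)\subset\PP(A)$ be a plane containing no form of rank 2.

If $B\subset\Sigma$, then $B$ meets both summands trivially and so projects onto both. By Lemma \ref{split} it is equivalent to $\pi_g$.

Let now $B\subset\Gamma$. The planes $\PP(B)$ and $\PP(P)$ meet in $\PP(\Gamma)\simeq\PP^4$. They share no line, since a line of $\PP(P)$ meets the conic. So $B\cap P=\langle\xi\rangle$ with $\xi\ne0$.

We may assume $s(\xi)\ne0$ in the coordinates \eqref{gamma}. Indeed, for $\tau\in\CC^*$ let $h_\tau$ fix $e_1,e_2,e_3$ and multiply $e_4,e_5,e_6$ by $\tau$. It preserves $\Gamma=A_4'$, and it multiplies the elements
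\[
e_1\wedge e_2,\qquad e_1\wedge e_4+e_2\wedge e_5,\qquad e_4\wedge e_5
\]
of a basis of $P$ by $1,\tau,\tau^2$. On this basis $s$ takes the values $\frac14,-\frac12,\frac14$. Thus $s(h_\tau\xi)$ is a nonzero polynomial in $\tau$, and we replace $B$ by a general $h_\tau B$.

Now $a_1,a_2,s$ have no nontrivial common zero on $B$, so they are independent there, and Lemma \ref{normal} applies to $B$. Its second alternative is impossible, because $\dim B=3$ and $\dim\Gamma=5$. Hence $B\subset\Sigma$ in some basis, and we conclude by the first case.
\end{proof}

\end{document}
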